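\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tv}{Tot.Var.}
\allowdisplaybreaks

\title{\bf Vanishing Viscosity for Conservation Laws with Discontinuous Flux: Rough Interfaces and the Sharp Rate}
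\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Viscous approximations of scalar conservation laws are shown to converge strongly to a unique limit, in any space dimension, for a class of fluxes which are Lipschitz in the unknown and of bounded variation in $(t,x)$, with no Cantor part in their divergence. No nondegeneracy is assumed, and the interfaces may move, intersect and be dense. For one interface in one space dimension, the case treated by Guerra and Shen, we prove that the $L^1$ error is $O(\ve^{1/4})$ for data of bounded variation, whatever the shape of the two fluxes. An example with smooth increasing fluxes shows that the exponent $1/4$ is optimal.
\end{abstract}

\section{Introduction}

This paper concerns the scalar conservation law
\begin{equation}\label{cl}
u_t+\dv_x f(t,x,u)=0,\qquad u(0,x)=\bar u(x)\in[0,1],\qquad x\in\R^d,
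\end{equation}
and its viscous approximation
\begin{equation}\label{vcl}
u^\ve_t+\dv_x f(t,x,u^\ve)=\ve\Delta u^\ve,\qquad u^\ve(0,x)=\bar u(x).
\end{equation}
For a smooth flux, $u^\ve$ converges to the entropy solution of Kruzhkov \cite{Kru}, and for $f=f(u)$ and $BV$ data the error is $O(\sqrt\ve)$ by Kuznetsov's estimate \cite{Kuz}. Guerra and Shen \cite{GS} proved strong convergence, without a rate, when $d=1$ and $f$ switches at $x=0$ between two smooth functions of $u$ of arbitrary shape. Our aim is to extend their theorem to arbitrary patterns of jumps in any dimension, and to find the exact rate in their setting.

\bigskip

Writing $z=(t,x)$, we use two sets of hypotheses on $f:\R^{1+d}\times[0,1]\to\R^d$.
\begin{itemize}
\item[\textbf{f0)}]
\begin{enumerate}[i)]
\item $f$ is bounded and Borel, and $|f(z,\omega_1)-f(z,\omega_2)|\le L|\omega_1-\omega_2|$;
\item $\dv_x f(\cdot,0)\le 0\le \dv_x f(\cdot,1)$ in the sense of distributions;
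\item on the complement of a closed, possibly empty, set $\cN\subset\R^{1+d}$ with $\Hd(\cN)=0$, the functions $f(\cdot,\omega)$ are in $BV_{loc}$, and $|D_zf(\cdot,\omega)|\le\sigma$ for a Radon measure $\sigma$ independent of $\omega$;
\item the density of the absolutely continuous part of $D_zf(\cdot,\omega)$ can be chosen continuous in $\omega$, for a.e.\ $z$;
\item for every $\omega$, the Cantor part of $\dv_xf(\cdot,\omega)$ vanishes.
\end{enumerate}
\item[\textbf{f1)}] $d=1$, $f=f_l(\omega)$ for $x\le0$ and $f=f_r(\omega)$ for $x>0$, where $f_l,f_r$ have Lipschitz constant $L$, $f_l(0)=f_r(0)=0$ and $f_l(1)=f_r(1)$.
\end{itemize}
Hypothesis \textbf{f1)} is that of \cite{GS} without smoothness, and it implies \textbf{f0)}. The main example for \textbf{f0)} is $f=A(k(t,x),u)$, where $A\in C^1$, the functions $A(\cdot,0)$ and $A(\cdot,1)$ are constant, and $k$ is \emph{any} bounded vector valued function in $SBV_{loc}$.

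\bigskip

Under \textbf{f0)} we prove that the whole family $u^\ve$ converges in $L^1_{loc}$, for all measurable data, to the unique admissible solution $u$ of \eqref{cl} (Theorem~\ref{th:main}). Under \textbf{f1)} we prove (Theorem~\ref{th:rate}) that, with an absolute constant $C$,
\begin{equation}\label{rate}
\|u^\ve(t)-u(t)\|_{L^1(\R)}\le C\Big[V\sqrt{\ve t}+\sqrt{VLt}\,(\ve t)^{1/4}\Big],\qquad V=1+\tv\{\bar u\}.
\end{equation}
The order $\ve^{1/4}$ cannot be improved, even by a logarithm and even for smooth fluxes (Theorem~\ref{th:sharp}). In particular Kuznetsov's rate fails in the presence of an interface.

The interface condition selected by viscosity goes back to Diehl \cite{Die}, and was described as a \emph{germ} by Andreianov, Karlsen and Risebro \cite{AKR1,AKR2}. In several dimensions, existence usually rests on Panov's compactness theorem \cite{Pan}, which needs a nondegenerate flux; see \cite{AM} for finitely many interfaces. Error estimates are scarce, because the total variation of $u$ may blow up at the interface \cite{ADGG}. The closest results known to us compare with ours as follows.
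\begin{itemize}
\item Mitrovi\'c \cite{Mit} recently removed nondegeneracy for time independent, piecewise $C^2$ fluxes whose jump set is locally a single $C^2$ graph outside a closed $\mathcal H^{d-1}$-null set. Solutions are built there in flattened charts and then patched. These fluxes satisfy iii)--v). We need no regularity or separation of the interfaces, we allow time dependence, and we work with \eqref{vcl} itself.
\item Crasta, De Cicco, De Philippis and Ghiraldin \cite{CDD,CDDG} proved uniqueness theorems for fluxes of $SBV$ type. They do not prove existence, or convergence of \eqref{vcl}.
\item For $d=1$, Bressan, Guerra and Shen \cite{BGS} proved that $u^\ve$ has a unique \emph{weak} limit when the coefficient $k$ is regulated. Their strong convergence needs a $BV$ bound and a nondegeneracy condition. Their class of coefficients neither contains ours nor is contained in it.
\item Rates are known for monotone schemes with strictly monotone fluxes \cite{BR}, and for front tracking with nondegenerate fluxes having finitely many crossings \cite{GT}. For viscous Hamilton--Jacobi equations on a junction, Morfe \cite{Mor} obtained for the Cauchy problem an exponent smaller than $1/4$; this estimate concerns the primitive of $u^\ve-u$. We know of no earlier $L^1$ rate for \eqref{vcl} with a general pair $f_l,f_r$.
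\end{itemize}

The convergence proof follows DiPerna's strategy \cite{DiP} of showing that a Young measure has zero variance. Away from the jumps we combine Kruzhkov's doubling with the anisotropic kernels of Bouchut and Ambrosio \cite{Bou,Amb}. At the jumps we use blow-ups, as in \cite{Vas,ACM,CDDG}, and comparison with viscous profiles, as in \cite{AKR1,AM}. The main new point is Lemma~\ref{lem:var}: an interface cannot create variance. It involves only weak traces, so that no compactness or strong trace theorem is needed. For the rate, the new device is a small absorption near the interface, which changes the solution little but controls its variation. Both proofs use a Kato inequality for vectors.

\bigskip

Section~\ref{sec:rev} recalls the tools from measure theory, and Section~\ref{sec:vis} treats the viscous problem. The interfaces are analyzed in Section~\ref{sec:int}, and convergence is proved in Section~\ref{sec:lim}. Section~\ref{sec:rate} contains the proof of \eqref{rate}. The example showing optimality and some final remarks are in Section~\ref{sec:ex}.

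\section{Review on Young measures and $BV$ functions}\label{sec:rev}

A \textbf{Young measure} on an open set $O$ is a measurable family $(\nu_z)_{z\in O}$ of probability measures on $[0,1]$. A function $u$ is identified with $\delta_{u(z)}$. Convergence $\nu^j\to\nu$ means convergence of $\int\la\nu^j_z,\psi(z,\cdot)\ra\,dz$ for all $\psi\in L^1(O;C([0,1]))$. Every sequence has a convergent subsequence. If $\nu^j\to\nu$, then $\nu^j_z\otimes\nu^j_{\tilde z}\to\nu_z\otimes\nu_{\tilde z}$ on $O\times O$. If functions $u^j$ converge in this sense to a function $u$, then they converge in $L^1_{loc}$.

By a \textbf{graph} we mean a set $\Gamma=\{h=0\}\subset\R^{1+d}$, where $h(z)=z''-\gamma(z')$ in some orthonormal coordinates $(z',z'')\in\R^d\times\R$, with $\gamma\in C^1$ and $|\nabla\gamma|\le1$. Its normal is $n=\nabla h/|\nabla h|$. Items (i)--(iii) below can be found in \cite[Chapters 2 and 3]{AFP}, and (iv) is Alberti's theorem \cite{Alb}.

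\begin{theorem}\label{th:bv}
Let $w$ be a bounded vector valued $BV_{loc}$ function, $\lambda$ a signed Radon measure, and $\Gamma$ a graph.
\begin{enumerate}[(i)]
\item $|Dw|$ vanishes on $\Hd$-null sets. Up to such a set, the points where $w$ has no approximate limit are jump points, and are covered by countably many graphs.
\item At $\Hd$-a.e.\ point of $\Gamma$, $w$ has approximate limits $w^\pm$ from $\{\pm h>0\}$. One has $Dw|_\Gamma=(w^+-w^-)\otimes n\,\Hd|_\Gamma$, and $\eta^{-1}\int_0^\eta|w(z',\gamma(z')\pm s)-w^\pm(z',\gamma(z'))|\,ds\to0$ in $L^1_{loc}(dz')$ as $\eta\to0$.
\item For $\Hd$-a.e.\ $z_0\in\Gamma$, as $r\to0$, the measures $r^{-d}\lambda(z_0+r\,\cdot)$ converge weakly$^*$ to a multiple of $\Hd|_{n^\perp}$, and $r^{-d}|\lambda|(B_r(z_0)\setminus\Gamma)\to0$.
\item The density of the singular part $D^sw$ with respect to $|D^sw|$ has rank one, $|D^sw|$-a.e.
\end{enumerate}
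\end{theorem}

We now fix some notation for a flux satisfying \textbf{f0)}, which is assumed up to the end of Section~\ref{sec:lim}. We extend $f$ continuously, as a function independent of $\omega$ for $\omega\le0$ and for $\omega\ge1$, and set
\[
\bF(z,\omega)=(\omega,f(z,\omega)),\qquad \bq(z,u,v)=\sign(u-v)\,[\bF(z,u)-\bF(z,v)],
\]
with $\sign 0=0$. We replace $\sigma$ by the least upper bound of the measures $|D_zf(\cdot,\omega)|$, $\omega\in\mathbb Q$. By lower semicontinuity iii) still holds, and now $\sigma$ vanishes on $\Hd$-null sets. Let $M(z,\omega)$ be the density of the absolutely continuous part of $D_z\bF(\cdot,\omega)$, and $m(z,\omega)$ its trace. By iii) and iv), $z\mapsto M(z,\cdot)$ is locally integrable outside $\cN$ with values in $C([0,1])$.

Let $J$ be the union of the jump sets of $f(\cdot,\omega)$, $\omega\in\mathbb Q$. By i), it contains the jump set of every $f(\cdot,\omega)$ up to an $\Hd$-null set. Hence v) gives
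\begin{equation}\label{div}
|\dv_xf(\cdot,\omega)-m(\cdot,\omega)\,dz|\le d\,\sigma|_J .
\end{equation}
We fix countably many graphs covering $\Hd$-almost all of $J$, and call them the \textbf{interfaces}. Under \textbf{f1)} we take only the line $x=0$. Finally, mollifying $f$ in $z$ one sees that, for every Lipschitz function $v$,
\begin{equation}\label{chain}
|D_z[f(\cdot,v)]|\le C\big(\sigma+L|\nabla v|\,dz\big).
\end{equation}

\section{The viscous problem}\label{sec:vis}

The contraction principle applied to Duhamel's formula gives a unique bounded weak solution of \eqref{vcl} on each $[0,T]$; compare \cite[Section 2]{BGS}. It solves a heat equation whose source is the divergence of a bounded field, so it lies in $C([0,T];L^2_{loc})\cap L^2(0,T;H^1_{loc})$. Let $\varpi(x)=\exp(-\sqrt{1+|x|^2})$. The same contraction argument in $L^1(\varpi\,dx)$ shows that, for fixed $\ve$, the solution $u^\ve(t)\in L^1_{loc}$ depends continuously on $\bar u$ and on $f$ under $L^1_{loc}$ convergence with uniform bounds in i).

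Given a bounded field $a(t,x)$, we write
\[
\cL w=w_t+\dv_x(aw)-\ve\Delta w .
\]
When comparing two functions $u,v$ we always take $a=[f(z,u)-f(z,v)]/(u-v)$, with $a=0$ where $u=v$. Then $|a|\le L$ and $(1,a)|u-v|=\bq(z,u,v)$.

The following form of Kato's inequality allows a source in divergence form, as long as some component of the unknown is large enough to absorb it.

\begin{lemma}\label{lem:kato}
Let $Z$ be a locally bounded vector valued function with $\nabla_xZ\in L^2_{loc}$, and
\[
\cL Z=Y+\Sigma+\sum_i\partial_{x_i}G_i ,
\]
where $Y\in L^1_{loc}$, $\Sigma$ is a Radon measure, $G\in L^2_{loc}$ and $|G|^2/|Z|\in L^1_{loc}$. Set $\hat Z=Z/|Z|$, with the convention $0/0=0$. Then
\[
\cL|Z|\le \hat Z\cdot Y+|\Sigma|+\sum_i\partial_{x_i}(\hat Z\cdot G_i)+\frac{|G|^2}{4\ve|Z|}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(Z)=\sqrt{\eta^2+|Z|^2}$ and $H_i=a_iZ-\ve\partial_iZ-G_i\in L^2_{loc}$. Mollify the equation $Z_t+\sum\partial_iH_i=Y+\Sigma$ in $(t,x)$, multiply by $D\Phi$ evaluated at the mollified $Z$, and remove the mollification. Since $|D\Phi|\le1$, we get
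\[
\Phi(Z)_t+\sum_i\partial_i\big(D\Phi(Z)\cdot H_i\big)\le D\Phi(Z)\cdot Y+|\Sigma|+\sum_iD^2\Phi(Z)[\partial_iZ,H_i].
\]
From $0\le D^2\Phi\le I/\Phi$ it follows that $D^2\Phi[\partial_iZ,-\ve\partial_iZ-G_i]\le|G_i|^2/(4\ve|Z|)$. The vector $D^2\Phi(Z)Z=\eta^2Z/\Phi^3$ is bounded and tends to zero pointwise as $\eta\to0$. Moreover $D\Phi\cdot H_i=a_i|Z|^2/\Phi-\ve\partial_i\Phi(Z)-D\Phi\cdot G_i$ and $D\Phi(Z)\to\hat Z$. Letting $\eta\to0$ concludes the proof.
\end{proof}

In particular, if $Z$ is scalar and $\cL Z\le0$, then $\cL Z^+=\frac12\cL(|Z|+Z)\le0$. We apply this to $u^\ve-1$ and to $-u^\ve$, using ii), and to the difference of two solutions. Testing with $\varpi$ gives $0\le u^\ve\le1$ and, for $\ve\le1$,
\begin{equation}\label{wcontr}
\int(u^\ve(t)-v^\ve(t))^+\varpi\,dx\le e^{Ct}\int(\bar u-\bar v)^+\varpi\,dx .
\end{equation}
Testing with $\varpi(x/R)$ and letting $R\to\infty$ gives, for all $\ve$,
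\begin{equation}\label{contr}
\|(u^\ve(t)-v^\ve(t))^+\|_{L^1}\le\|(\bar u-\bar v)^+\|_{L^1}.
\end{equation}

From now on $T>0$ is fixed and $\Omega=(\,]0,T[\,\times\R^d)\setminus\cN$.

\begin{lemma}\label{lem:ent}
One has
\begin{equation}\label{equi}
\lim_{t\to0}\ \sup_{\ve\le1}\int|u^\ve(t)-\bar u|\,\varpi\,dx=0 .
\end{equation}
If $\ve_j\to0$ and $u^{\ve_j}\to\nu$ as Young measures, then
\begin{equation}\label{init}
\lim_{\tau\to0}\frac1\tau\int_0^\tau\!\!\int\la\nu_{t,x},|\cdot-\bar u(x)|\ra\,\varpi\,dx\,dt=0,
\end{equation}
and there is a constant $C_0$ such that, for every $c\in[0,1]$,
\begin{equation}\label{ent}
\dv_z\la\nu_z,\bq(z,\cdot,c)\ra+\la\nu_z,\sign(\cdot-c)\ra\,m(z,c)\le C_0\,\sigma|_J\qquad\text{in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $w(x)$ be smooth, and let $0\le\varphi\in C_c^\infty(\R^d)$ with $\{0\}\times\supp\varphi$ disjoint from $\cN$. Lemma~\ref{lem:kato} for $Z=u^\ve-w$, together with \eqref{chain}, gives for small $t$
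\[
\int\varphi\,|u^\ve(t)-w|\,dx\le\int\varphi\,|\bar u-w|\,dx+C_{w,\varphi}\big[t+\sigma(\,]0,t[\,\times\supp\varphi)\big].
\]
The bracket vanishes as $t\to0$, and $w$ can be taken close to $\bar u$. Since $\{x:(0,x)\in\cN\}$ is closed and Lebesgue null, \eqref{equi} and \eqref{init} follow.

Lemma~\ref{lem:kato} for $Z=u^\ve-c$, $c\in\R$, together with \eqref{div}, gives
\[
\dv_z\bq(z,u^\ve,c)+\sign(u^\ve-c)\,m(z,c)\le d\,\sigma|_J+\ve\Delta|u^\ve-c| .
\]
For all but countably many $c$ we have $\nu_z(\{c\})=0$ for a.e.\ $z$, and the limit is \eqref{ent}. Any other $c$ is approached by such values from above and from below. Since $m$ is continuous in $c$, the average of the two limit inequalities is \eqref{ent}.
\end{proof}

\section{The vanishing viscosity limit at an interface}\label{sec:int}

Let $\Gamma=\{h=0\}$ be an interface and $z_0\in\Gamma\cap\Omega$, with normal $n=(n_t,n_x)$. We denote by $f^\pm(\omega)$ the one sided limits of $f(\cdot,\omega)$ at $z_0$, and set
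\[
\bF^\pm(\omega)=(\omega,f^\pm(\omega)),\qquad g^\pm=\bF^\pm\cdot n,\qquad q^\pm(u,v)=\sign(u-v)[g^\pm(u)-g^\pm(v)] .
\]
Let $H^\pm=\{y:\pm y\cdot n>0\}$. The rescaled objects are
\[
f_r(y,\omega)=f(z_0+ry,\omega),\quad h_r(y)=\frac{h(z_0+ry)}{r|\nabla h(z_0)|},\quad \nu^r_y=\nu_{z_0+ry},\quad\sigma_r=r^{-d}\sigma(z_0+r\,\cdot),
\]
and $\bq_r(y,u,v)=\bq(z_0+ry,u,v)$. Put $e_r(y)=\max_\omega|f_r(y,\omega)-f^\pm(\omega)|$ where $\pm h_r(y)>0$. For $\Hd$-a.e.\ $z_0$ and every ball $B$, as $r\to0$ we have
\begin{equation}\label{blow}
\begin{gathered}
h_r\to y\cdot n\ \text{ in }C^1(B),\qquad \sigma_r(B\cap\{h_r\ne0\})\to0,\\
\int_Be_r\,dy\to0,\qquad \limsup_{\eta\to0}\frac1\eta\int_{B\cap\{|h_r|<\eta\}}e_r\,dy\to0 .
\end{gathered}
\end{equation}
Indeed, by the Lipschitz bound in $\omega$ it suffices to consider rational $\omega$, one at a time. Then Theorem~\ref{th:bv} (ii) and (iii) apply, at the Lebesgue points of the traces. By \textbf{f0)} ii) we may also assume
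\begin{equation}\label{ends}
g^+(0)\le g^-(0),\qquad g^+(1)\ge g^-(1).
\end{equation}

We first show that blow-ups of $\nu$ have well defined normal entropy fluxes.

\begin{lemma}\label{lem:trace}
Let $\nu$ satisfy \eqref{ent}. For $\Hd$-a.e.\ $z_0\in\Gamma\cap\Omega$ there are probability measures $\nu^\pm$ on $[0,1]$ such that every limit $\tilde\nu$ of a sequence $\nu^{r_j}$, $r_j\to0$, satisfies
\begin{equation}\label{tr1}
\la\tilde\nu_y,q^\pm(\cdot,c)\ra=\la\nu^\pm,q^\pm(\cdot,c)\ra\doteq\Theta^\pm(c)\qquad\text{for a.e.\ }y\in H^\pm\text{ and all }c\in[0,1].
\end{equation}
Moreover, for all $c\in[0,1]$ and all test functions $\varphi$,
\begin{equation}\label{tr2}
-\lim_{r\to0}\int_{\{\pm h_r>0\}}\la\nu^r_y,\bq_r(y,\cdot,c)\ra\cdot\nabla\varphi\,dy=\pm\,\Theta^\pm(c)\int_{n^\perp}\varphi\,d\Hd .
\end{equation}
\end{lemma}

\begin{proof}
We treat the sign $+$. By \eqref{ent}, the divergence of the bounded field $\la\nu_z,\bq(z,\cdot,c)\ra$ is a Radon measure. This remains true after multiplication by $1_{\{h>0\}}$, which is the limit of the functions $\min\{h^+/\eta,1\}$, locally bounded in $W^{1,1}$. Choose $z_0$ so that \eqref{blow} holds and Theorem~\ref{th:bv} (iii) applies to the resulting measures for all rational $c$. Then there are numbers $\tau(c)$, independent of the sequence $r_j$, such that
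\begin{equation}\label{tr3}
\dv_y\Big(1_{H^+}\big\la\tilde\nu_y,\sign(\cdot-c)[\bF^+(\cdot)-\bF^+(c)]\big\ra\Big)=\tau(c)\,\Hd|_{n^\perp}.
\end{equation}
The field on the left is Lipschitz in $c$. Hence $\tau$ extends to a Lipschitz function, and \eqref{tr3} holds for all $c$. Let $s(y,c)=\la\tilde\nu_y,\sign(c-\cdot)\ra$. Differentiating in $c$ we find, for a.e.\ $c$,
\[
(\bF^+)'(c)\cdot\nabla_y\big[1_{H^+}s(\cdot,c)\big]=\tau'(c)\,\Hd|_{n^\perp}.
\]
Suppose $(g^+)'(c)\neq0$. Then $1_{H^+}[s(\cdot,c)-\tau'(c)/(g^+)'(c)]$ is constant along the lines parallel to $(\bF^+)'(c)$. These lines enter $H^-$, so this function is zero. It follows that, for a.e.\ $c$, the product $(g^+)'(c)s(y,c)$ depends neither on $y\in H^+$ nor on the sequence; this is trivial when $(g^+)'(c)=0$. The same is then true of
\[
\la\tilde\nu_y,q^+(\cdot,c)\ra=\frac12\int_0^1(g^+)'(k)\big[1-s(y,k)\sign(k-c)\big]dk .
\]
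This gives \eqref{tr1}, with $\nu^+$ one of the measures $\tilde\nu_y$. Testing \eqref{tr3} with $\varphi(y)(1-|y\cdot n|/\eta)^+$ and letting $\eta\to0$ we obtain $\tau=\Theta^+$. Since the sequence was arbitrary, \eqref{tr2} follows.
\end{proof}

\begin{definition}\label{def:adm}
The \textbf{germ} $\cG$ at $z_0$ is the set of pairs $(c^-,c^+)$ for which there exist $\bar g\in\R$ and a Lipschitz function $U:\R\to[0,1]$ with
\begin{equation}\label{prof}
U'(s)=g^\pm(U(s))-\bar g\quad\text{for }\pm s>0,\qquad U(\pm\infty)=c^\pm .
\end{equation}
A Young measure is \textbf{admissible}, with data $\bar u$, if it satisfies \eqref{init}, \eqref{ent} for some $C_0$ and, at $\Hd$-a.e.\ point of $\Omega$ on each interface,
\begin{equation}\label{germ}
\Theta^+(c^+)\le\Theta^-(c^-)\qquad\text{for all }(c^-,c^+)\in\cG .
\end{equation}
\end{definition}

Note that $g^\pm(c^\pm)=\bar g$. By \eqref{tr2}, $\Theta^\pm$ depend affinely on $\nu$. Therefore the admissible Young measures with given data form a \emph{convex} set.

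\begin{theorem}\label{th:adm}
Every Young measure limit $\nu$ of a sequence $u^{\ve_j}$, $\ve_j\to0$, is admissible.
\end{theorem}

\begin{proof}
Only \eqref{germ} remains to be proved. Fix a point $z_0$ as in Lemma~\ref{lem:trace}, and a profile $U$ as in \eqref{prof}.

\step1 We may assume $|n_x|^2U'=g^\pm(U)-\bar g$. If $n_x\ne0$, this is a rescaling of $s$. If $n_x=0$, then $g^\pm(\omega)=n_t\omega$, and the bounded function $U$ is constant. On each half line $U$ is monotone and $|U''|\le C|U'|$. Let $f^0(s,\omega)=f^\pm(\omega)$ for $\pm s>0$. Then
\[
W(s)=\big(U(s),\,f^0(s,U(s))-U'(s)\,n_x\big)
\]
has bounded variation, and $W\cdot n\equiv\bar g$.

For fixed small $r$, the function $u(y)=u^{\ve_j}(z_0+ry)$ solves the viscous equation with flux $f_r$ and viscosity $\ve=\ve_j/r$. We call its variables $y=(t,x)$ again, and work in the unit ball $B$. Let $h^\ve$ be the convolution of $h_r$ with an even mollifier of radius $\ve$. Since $h_r\in C^1$, uniformly on $B$ we have
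\[
(h^\ve-h_r)/\ve\to0,\qquad\nabla h^\ve\to\nabla h_r,\qquad\ve|D^2h^\ve|\le C .
\]
Set $s=h^\ve(y)/\ve$ and $v=U(s)$. For small $r$ we have $n\cdot\nabla h^\ve\ge1/2$, so that
\begin{equation}\label{coarea}
\frac1\ve\int_B\phi(s(y))\,dy\le C\int_\R\phi(s)\,ds\qquad\text{for every }\phi\ge0 .
\end{equation}
A direct computation gives
\[
\cL(u-v)=-\dv_yW(s)-\dv_xE,\qquad E=f_r(y,v)-f^0(s,v)-U'(s)(\nabla_xh^\ve-n_x).
\]

\step2 Fix $K\ge1$ and $\beta>0$. Let $\psi(s)\in[0,1]$ be smooth, equal to $1$ for $|s|\le K$ and to $0$ for $|s|\ge K+1$, with $|\psi'|\le2$. Below, $C$ is independent of $\ve,r,K,\beta$, and $o(1)$ denotes a quantity which vanishes on taking first $\limsup_{\ve\to0}$ and then $r\to0$.

We have $|E|\le e_r+C|\nabla h^\ve-n|$, except on the set $\{h^\ve h_r\le0\}$. There $E$ is bounded, and the measure of this set divided by $\ve$ tends to zero. Thus \eqref{blow} yields
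\begin{equation}\label{Esmall}
\frac1\ve\int_{B\cap\{|s|\le K+1\}}|E|\,dy=o(1).
\end{equation}
Consider the measure $\Sigma_1=-\dv_yW(s)-\dv_x[(1-\psi(s))E]$. For smooth $W$ with $W\cdot n$ constant, one has $\dv_yW(s)=\ve^{-1}W'(s)\cdot(\nabla h^\ve-n)$. By \eqref{coarea} and mollification of $W$, the first term of $\Sigma_1$ has mass at most $C\tv\{W\}\sup_B|\nabla h^\ve-n|=o(1)$. For small $\ve$ the set $\{|s|\ge K\}$ does not meet $\{h_r=0\}$, and on it \eqref{chain} gives $|DE|\le C\sigma_r+C\ve^{-1}|U'(s)|\,dy$. The term containing $\psi'$ is controlled by \eqref{Esmall}. Using \eqref{blow} and \eqref{coarea} we obtain
\[
|\Sigma_1|(B)\le o(1)+C\int_{|s|>K}|U'|\,ds .
\]

\step3 We apply Lemma~\ref{lem:kato} with $Y=0$ and
\[
Z=\big(u-v,\ \beta\psi^2\big),\qquad\Sigma=\big(\Sigma_1,\ \partial_t(\beta\psi^2)\big),\qquad G=\big(-\psi E,\ \beta\psi^2a-2\beta\psi\psi'\nabla_xh^\ve\big),
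\]
where $\psi=\psi(s(y))$. The second component of $\Sigma$ has mass at most $C\beta$. Since $|Z|\ge\beta\psi^2$,
\[
\int_B\frac{|G|^2}{\ve|Z|}\,dy\le\frac1\ve\int_{B\cap\{|s|\le K+1\}}\Big(\frac{|E|^2}\beta+C\beta\Big)dy\le o(1)+C\beta K .
\]
As $\ve\to0$, both $G$ and $\beta\psi^2$ tend to zero in $L^1(B)$, while $v\to c^\pm$ on $\{\pm h_r>0\}$. Hence, for $\varphi\in C_c^\infty(B)$ with $0\le\varphi\le1$,
\[
-\sum_\pm\int_{\{\pm h_r>0\}}\la\nu^r_y,\bq_r(y,\cdot,c^\pm)\ra\cdot\nabla\varphi\,dy\le o(1)+C\beta K+C\int_{|s|>K}|U'|\,ds .
\]
Let $r\to0$, then $\beta\to0$, then $K\to\infty$. By \eqref{tr2} we obtain \eqref{germ}.
\end{proof}

Condition \eqref{germ} compares $\nu^\pm$ with single elements of the germ. The next lemma shows that it also allows us to compare $\nu^\pm$ with themselves. We represent measures by ordered families of states, a device used for continuous fluxes in \cite{Pan2,Bre}.

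\begin{lemma}\label{lem:var}
If \eqref{ends} and \eqref{germ} hold, then $\la\nu^+\otimes\nu^+,q^+\ra\le\la\nu^-\otimes\nu^-,q^-\ra$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We construct a map $(u^-,u^+)\mapsto(c^-,c^+)$ from $[0,1]^2$ to $\cG$. The Godunov fluxes
\[
\widehat g^\pm(u,v)=\min_{[u,v]}g^\pm\quad\text{if }u\le v,\qquad \widehat g^\pm(u,v)=\max_{[v,u]}g^\pm\quad\text{if }u\ge v
\]
are continuous, nondecreasing in $u$ and nonincreasing in $v$. The function $b\mapsto\widehat g^-(u^-,b)-\widehat g^+(b,u^+)$ is thus nonincreasing. By \eqref{ends} it is nonnegative at $0$ and nonpositive at $1$. Let $b$ be its smallest zero, and $\bar g$ the common value of the two Godunov fluxes. Note that $b$ is nondecreasing in $u^-$ and $u^+$.

Let $c^\pm$ be the point nearest to $b$, in the closed interval between $b$ and $u^\pm$, at which $g^\pm=\bar g$. Then:
\begin{equation}\label{extr}
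\begin{array}{l}
c^+\text{ minimizes }g^+\text{ on }[b,u^+]\text{ if }b\le u^+,\text{ and maximizes it on }[u^+,b]\text{ otherwise;}\\
c^-\text{ maximizes }g^-\text{ on }[b,u^-]\text{ if }b\le u^-,\text{ and minimizes it on }[u^-,b]\text{ otherwise.}
\end{array}
\end{equation}
So the solution of the equation in \eqref{prof} with $U(0)=b$ moves monotonically to $c^\pm$ as $s\to\pm\infty$, and $(c^-,c^+)\in\cG$.

\step2 This map preserves order. Let $u^\pm\le\tilde u^\pm$, so that $b\le\tilde b$. Fix one side, drop the superscript, and suppose $\tilde c<c$. If $b\le u$ and $\tilde u\le\tilde b$, then $c\le u\le\tilde u\le\tilde c$. If $u\le b$ and $\tilde b\le\tilde u$, then $c\le b\le\tilde b\le\tilde c$. Both cases are impossible. So $u-b$ and $\tilde u-\tilde b$ have the same strict sign, and both $c$ and $\tilde c$ lie in both intervals. By \eqref{extr}, $g(c)=g(\tilde c)$. If the sign is positive, $\tilde c$ is nearer to $b$ than $c$. If it is negative, $c$ is nearer to $\tilde b$ than $\tilde c$. Either way we contradict the definition.

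\step3 For two ordered pairs as above, Step 2 gives $q^\pm(c^\pm,\tilde c^\pm)=g^\pm(\tilde c^\pm)-g^\pm(c^\pm)$, and this number is the same on the two sides. Furthermore, on each side,
\[
q(u,\tilde c)+q(\tilde u,c)-q(u,\tilde u)-q(c,\tilde c)=2[g(u)-g(\tilde c)]\,1_{\{u>\tilde c\}}+2[g(c)-g(\tilde u)]\,1_{\{c>\tilde u\}} .
\]
If $u>\tilde c$ then $\tilde b\le\tilde c<u\le\tilde u$, and if $c>\tilde u$ then $u\le\tilde u<c\le b$. By \eqref{extr}, the right hand side is nonnegative on the side $+$ and nonpositive on the side $-$. Subtracting,
\begin{equation}\label{four}
\begin{split}
q^+(u^+,\tilde u^+)-q^-(u^-,\tilde u^-)\le{}&\big[q^+(u^+,\tilde c^+)-q^-(u^-,\tilde c^-)\big]\\
&+\big[q^+(\tilde u^+,c^+)-q^-(\tilde u^-,c^-)\big].
\end{split}
\end{equation}
This inequality is symmetric in the two pairs.

Let $u^\pm:\,]0,1[\,\to[0,1]$ be nondecreasing functions with distributions $\nu^\pm$, and let $c^\pm(\alpha)$ be the states associated with $u^\pm(\alpha)$. Any two pairs $u^\pm(\alpha)$ and $u^\pm(\tilde\alpha)$ are ordered. Integrating \eqref{four} in $(\alpha,\tilde\alpha)$ we conclude that
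\[
\la\nu^+\otimes\nu^+,q^+\ra-\la\nu^-\otimes\nu^-,q^-\ra\le2\int_0^1\big[\Theta^+(c^+(\alpha))-\Theta^-(c^-(\alpha))\big]d\alpha\le0.\qedhere
\]
\end{proof}

\section{Strong convergence to a unique limit}\label{sec:lim}

\begin{theorem}\label{th:dirac}
If $\nu$ is admissible, then $\nu_z$ is a Dirac mass for a.e.\ $z$.
\end{theorem}

\begin{proof}
The main task is to show that $Q(z)=\la\nu_z\otimes\nu_z,\bq(z,\cdot,\cdot)\ra$ satisfies $\dv_zQ\le0$.

\step1 Let $\rho\ge0$ be smooth, supported in the unit ball of $\R^{1+d}$, with integral one. For $\delta>0$, denote by $[\![\,\cdot\,]\!]$ the integral with respect to $d\nu_z(u)\,d\nu_{z+\delta\xi}(v)$, and set
\[
Q_\delta(z)=\int[\![\bq(z,u,v)]\!]\,\rho(\xi)\,d\xi,\qquad A(z,\xi,\omega)=\frac{\bF(z+\delta\xi,\omega)-\bF(z,\omega)}\delta .
\]
Let $0\le\phi\in C^1_c(\Omega)$, and let $\phi^\delta(z)$ be the maximum of $\phi$ on $\overline{B_\delta(z)}$. We use the test function $\phi(z)\delta^{-1-d}\rho((\tilde z-z)/\delta)$ twice in \eqref{ent}. First we take it in the variable $z$, with $c=v$, and integrate in $d\nu_{\tilde z}(v)\,d\tilde z$. Then we take it in the variable $\tilde z$, with $c=u$, and integrate in $d\nu_z(u)\,dz$. The sum is
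\[
-\int Q_\delta\cdot\nabla\phi\,dz\le\int\phi R_\delta\,dz+2C_0\int_J\phi^\delta\,d\sigma,
\]
where, omitting the arguments $z,\xi$ of $A$,
\[
R_\delta(z)=\int\big[\!\big[\sign(u-v)\big\{[A(u)-A(v)]\cdot\nabla\rho(\xi)+[m(z+\delta\xi,u)-m(z,v)]\rho(\xi)\big\}\big]\!\big]\,d\xi .
\]

Let $R^a_\delta$ be the same expression with $A$ replaced by $A^a=\int_0^1M(z+\theta\delta\xi,\omega)\xi\,d\theta$. We claim that $R_\delta^a\to0$ in $L^1_{loc}(\Omega)$. Translations are continuous in $L^1_{loc}(\Omega;C([0,1]))$. So, up to a vanishing error, the integrand in $R^a_\delta$ is
\[
\sign(u-v)[k(z,\xi,u)-k(z,\xi,v)],\qquad k(z,\xi,\omega)=\dv_\xi\big(\rho(\xi)M(z,\omega)\xi\big).
\]
This is continuous in $(u,v)$ and dominated by a locally integrable function of $z$. For each continuous $\psi$ we have $\la\nu_{\cdot+\delta\xi},\psi\ra\to\la\nu,\psi\ra$ in $L^1_{loc}$. Approximating the integrand by sums of products, we may therefore replace $\nu_{z+\delta\xi}$ by $\nu_z$. The claim follows because $\int k\,d\xi=0$.

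Let $\sigma^s$ be the singular part of $\sigma$. For rational $\omega$ write $D^s\bF(\cdot,\omega)=P(\cdot,\omega)\sigma^s$, with $|P|\le1$, and set
\[
\Lambda(z,\xi)=\sup_{\omega\in\mathbb Q}|P(z,\omega)\xi\cdot\nabla\rho(\xi)|,\qquad\Lambda_\rho(z)=\int\Lambda(z,\xi)\,d\xi .
\]
For every Borel set $X\subset\supp\phi$ and every rational $\omega$,
\[
\int_X|(A-A^a)(z,\xi,\omega)\cdot\nabla\rho(\xi)|\,dz\le\int_0^1\!\!\int_{X+\theta\delta\xi}\Lambda(z,\xi)\,d\sigma^s(z)\,d\theta .
\]
The right hand side is a measure in $X$ which does not depend on $\omega$. Hence the bound persists with the supremum over rational $\omega$ inside the left integral, and by continuity this is the supremum over all $\omega$. We arrive at
\begin{equation}\label{doub}
-\int Q_\delta\cdot\nabla\phi\,dz\le\int\phi\,|R^a_\delta|\,dz+2\int\phi^\delta\,(\Lambda_\rho+C_01_J)\,d\sigma^s .
\end{equation}

\step2 As $\delta\to0$ we have $Q_\delta\to Q$ in $L^1_{loc}$. Thus $\mu=\dv_zQ$ is a signed Radon measure on $\Omega$, and $\mu^+\le2(\Lambda_\rho+C_01_J)\sigma^s$ for every kernel $\rho$.

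Apply Theorem~\ref{th:bv} (iv) to the functions $(\bF(\cdot,\omega_1),\bF(\cdot,\omega_2))$ with $\omega_1,\omega_2\in\mathbb Q$. For $\sigma^s$-a.e.\ $z\notin J$ we get a unit vector $e$ such that $P(z,\omega)=p(\omega)\otimes e$ for all rational $\omega$. By \eqref{div}, $p(\omega)\cdot e=0$. Hence
\[
\Lambda_\rho(z)\le\int|\xi\cdot e|\,|\nabla_{e^\perp}\rho(\xi)|\,d\xi .
\]
This is $O(\eta)$ for kernels of the form $\eta^{-1}\rho_1(\xi\cdot e/\eta)\,\rho_2(\xi-(\xi\cdot e)e)$. Taking the infimum over a countable set of kernels, dense in the $W^{1,1}$ norm, we obtain
\begin{equation}\label{onJ}
\mu^+\le C\,\sigma|_J .
\end{equation}

\step3 Fix one kernel $\rho$, an interface $\Gamma=\{h=0\}$, and $0\le\varphi\in C_c^\infty(\Omega)$. Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ on $[-2,2]$ and to $1$ outside $[-3,3]$. In \eqref{doub} take $\phi=\varphi\,\theta(h/\delta)$. Since $|\nabla h|\le\sqrt2$, the function $\phi^\delta$ vanishes on $\Gamma$. Therefore
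\begin{equation}\label{cut}
\int\varphi\,d\mu\le C\int_{\Omega\setminus\Gamma}\varphi\,d\sigma+\limsup_{\delta\to0}I_\delta,\qquad I_\delta=\frac1\delta\int\varphi\,\theta'(h/\delta)\,Q_\delta\cdot\nabla h\,dz .
\end{equation}
We use the coordinates $(z',z'')$ of the graph and average over balls of radius $\delta$ in $z'$. By Fubini's theorem $I_\delta=\int_{\R^d}i_\delta(z_0')\,dz_0'$, where $z_0=(z_0',\gamma(z_0'))$ and
\[
i_\delta(z_0')=\frac1{c_d}\int_{\{|y'|<1\}}\theta'\big(\ell\,h_\delta(y)\big)\,\big(\varphi\,Q_\delta\cdot\nabla h\big)(z_0+\delta y)\,dy .
\]
Here $\ell=|\nabla h(z_0)|$, $h_\delta$ is as in Section~\ref{sec:int}, and $c_d$ is the volume of the unit ball of $\R^d$. The functions $i_\delta$ are uniformly bounded, with supports in a fixed compact set. Observe that
\[
Q_\delta(z_0+\delta y)=\int\la\nu^\delta_y\otimes\nu^\delta_{y+\xi},\bq_\delta(y,\cdot,\cdot)\ra\,\rho(\xi)\,d\xi .
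\]
Let $z_0$ be a point where \eqref{blow}, \eqref{ends}, \eqref{tr1} and \eqref{germ} hold, and let $\nu^\delta\to\tilde\nu$ along a sequence. We can pass to the limit in $i_\delta$, by \eqref{blow} and the convergence of products of Young measures. If $\theta'(\ell\,y\cdot n)\ne0$ then $|y\cdot n|>1$, so $y$ and $y+\xi$ lie in the same half space $H^\pm$. Using \eqref{tr1} once in each variable,
\[
\la\tilde\nu_y\otimes\tilde\nu_{y+\xi},q^\pm\ra=\la\nu^\pm\otimes\nu^\pm,q^\pm\ra .
\]
The limit is thus independent of the sequence. Integrating in $y''$ and applying Lemma~\ref{lem:var},
\[
\lim_{\delta\to0}i_\delta(z_0')=\ell\,\varphi(z_0)\big[\la\nu^+\otimes\nu^+,q^+\ra-\la\nu^-\otimes\nu^-,q^-\ra\big]\le0 .
\]
Hence $\limsup I_\delta\le0$, and \eqref{cut} gives $\mu^+(\Gamma\cap\Omega)=0$. The interfaces cover $\sigma$-almost all of $J$, so \eqref{onJ} yields $\dv_zQ\le0$ in $\Omega$.

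\step4 A compact part of $\cN$ can be covered by finitely many balls with $\sum r_i^d$ arbitrarily small. The corresponding cutoff functions have gradients small in $L^1$. Since $Q$ is bounded, $\dv_zQ\le0$ holds in all of $]0,T[\,\times\R^d$.

The time component of $Q$ is $Q^0=\iint|u-v|\,d\nu_z(u)\,d\nu_z(v)$, and the space component is bounded by $LQ^0$. As $|\nabla\varpi|\le\varpi$, the function $e^{-Lt}\int Q^0\varpi\,dx$ is essentially nonincreasing. Since $Q^0\le2\la\nu_z,|\cdot-\bar u|\ra$, it vanishes by \eqref{init}. Thus $Q^0=0$ a.e.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{th:main}
Assume \textbf{\upshape f0)}, and let $\bar u:\R^d\to[0,1]$ be measurable.
\begin{enumerate}[(i)]
\item As $\ve\to0$, the solutions of \eqref{vcl} converge in $L^1_{loc}([0,\infty[\,\times\R^d)$ to a weak solution $u$ of \eqref{cl}. For every $T$, $\delta_u$ is the only admissible Young measure with data $\bar u$.
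\item Two such limits satisfy $\|(u(t)-v(t))^+\|_{L^1}\le\|(\bar u-\bar v)^+\|_{L^1}$ for a.e.\ $t$.
\item If $f$ does not depend on $t$, write $u^\ve(t)=S_t^\ve\bar u$ and $u(t)=S_t\bar u$. Then $S^\ve_t\bar u\to S_t\bar u$ in $L^1_{loc}(\R^d)$, uniformly for bounded $t$, and $S_t$ is a semigroup of $L^1$ contractions with trajectories continuous in $L^1_{loc}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\nu$ and $\nu'$ are admissible with data $\bar u$, so is $(\nu+\nu')/2$. By Theorem~\ref{th:dirac} this is a Dirac mass a.e., hence $\nu=\nu'=\delta_u$. By Theorem~\ref{th:adm}, every sequence $u^{\ve_j}$ with $\ve_j\to0$ has a subsequence converging to this same $\delta_u$. So the whole family converges strongly, and we can pass to the limit in the weak form of \eqref{vcl} and in \eqref{contr}. This proves (i) and (ii).

In case (iii), apply \eqref{wcontr} to $u^\ve(\cdot+\tau)$ and $u^\ve$. By \eqref{equi}, the maps $t\mapsto u^\ve(t)\in L^1(\varpi\,dx)$ are equicontinuous on $[0,T]$. The convergence is therefore uniform in time, and by \eqref{wcontr} the semigroup identity passes to the limit.
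\end{proof}

\section{The rate of convergence}\label{sec:rate}

We return to the setting of \cite{GS}. We shall differentiate the solution with respect to $\ve$, as Evans \cite{Ev} does for Hamilton--Jacobi equations. The idea of bounding the variation away from an interface through $u_t$ comes from \cite{BGKT}.

\begin{theorem}\label{th:rate}
Assume \textbf{\upshape f1)}. Let $\bar u:\R\to[0,1]$ have bounded variation, and set $V=1+\tv\{\bar u\}$. Then, with an absolute constant $C$, for all $\ve,t>0$,
\[
\|S^\ve_t\bar u-S_t\bar u\|_{L^1(\R)}\le C\Big[V\sqrt{\ve t}+\sqrt{VLt}\,(\ve t)^{1/4}\Big].
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} It is enough to prove, for every $L$, that
\begin{equation}\label{unit}
\|S^1_1\bar u-S^{1/2}_1\bar u\|_{L^1}\le C\big(V+\sqrt{VL}\big).
\end{equation}
Indeed, measure time in units of $t$ and space in units of $\sqrt{\ve t}$. The viscosity $\ve$ becomes $1$, the constant $L$ becomes $L\sqrt{t/\ve}$, and $V$ does not change. So \eqref{unit} bounds $\|S^\ve_t\bar u-S^{\ve/2}_t\bar u\|_{L^1}$ by the right hand side of \eqref{rate}. Summing over the viscosities $2^{-k}\ve$ gives the theorem.

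By continuous dependence and Fatou's lemma, in proving \eqref{unit} we may assume that $\bar u$ has compact support. We may also replace $f_l,f_r$ by their Bernstein polynomials, which keep the end values and the Lipschitz bound on $[0,1]$. For the same reason we may use, at viscosity $\ve\in[1/2,1]$, the smooth flux
\[
\tilde f(x/\ve,\omega),\qquad\tilde f(y,\omega)=(1-H(y))f_l(\omega)+H(y)f_r(\omega).
\]
Here $H$ is smooth and nondecreasing, equal to $0$ for $y\le-1/4$ and to $1$ for $y\ge1/4$. Our constants will not depend on $H$, which can thus tend to the Heaviside function. Finally, mollifying $\bar u$ at scale one changes both solutions by at most $CV$ in $L^1$, by \eqref{contr}. So we assume
\[
\bar u\in C_c^\infty,\qquad\|\bar u'\|_{L^1}+\|\bar u''\|_{L^1}\le CV .
\]

\step2 Set $\kappa=\sqrt{V(1+L)}$, so that $1\le\kappa\le V+\sqrt{VL}$. Fix $\chi\in C_c^\infty(\,]-4,4[\,)$ with $0\le\chi\le1$ and $\chi=1$ on $[-3,3]$. Let $u=u(\ve,t,x)$ solve the equation with absorption
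\begin{equation}\label{damp}
u_t+\tilde f(x/\ve,u)_x+\kappa\chi u=\ve u_{xx},\qquad u|_{t=0}=\bar u .
\end{equation}
By classical parabolic theory, $0\le u\le1$, $u$ is smooth in $(\ve,t,x)$, and all its derivatives decay exponentially as $|x|\to\infty$. By Lemma~\ref{lem:kato}, the absorption changes the solution at time $1$ by at most $8\kappa$ in $L^1$. It thus suffices to prove \eqref{unit} for the solutions of \eqref{damp}.

From now on $\cL$ has the coefficient $a=\tilde f_\omega(x/\ve,u)$. Define
\[
p=u_x,\qquad b=\ve^{-1}\tilde f_y(x/\ve,u),\qquad j=u_t+\kappa\chi u=\ve p_x-ap-b .
\]
Note that $b=0$ for $|x|\ge1/4$, and $\|b(t)\|_{L^1}\le2L$. Hence $\|u_t(0)\|_{L^1}\le C(V+LV+\kappa)\le C\kappa^2$. Since $\cL u_t=-\kappa\chi u_t$, Lemma~\ref{lem:kato} gives $\kappa\int_0^1\!\int\chi|u_t|\le C\kappa^2$. Therefore
\begin{equation}\label{jest}
\int_0^1\!\!\int_{-3}^3|j|\,dx\,dt\le C\kappa .
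\end{equation}

\step3 Differentiating \eqref{damp} in $x$ we get
\begin{equation}\label{peq}
\cL p=-b_x-\kappa\chi p-\kappa\chi'u .
\end{equation}
For $|x|>1/4$ this implies
\[
|p|_t+\big(a|p|-\ve|p|_x\big)_x\le\kappa|\chi'|,\qquad\big|a|p|-\ve|p|_x\big|\le|j|\quad\text{a.e.}
\]
Multiply by a fixed cutoff, equal to $0$ for $|x|\le1/2$ and to $1$ for $|x|\ge1$, and integrate. By \eqref{jest},
\begin{equation}\label{pest}
\sup_{t\le1}\int_{|x|\ge1}|p|\,dx\le C(V+\kappa).
\end{equation}

\step4 The function $w=\ve\,\partial_\ve u$ vanishes at $t=0$ and satisfies
\[
\cL w=(xb)_x+\ve p_x-\kappa\chi w .
\]
On the other hand, for every smooth $\theta(x)$, \eqref{peq} gives
\begin{align*}
\cL(\theta p)&=\theta\cL p+\theta'(ap-\ve p_x)-\ve(\theta'p)_x\\
&=-(\theta b)_x-\theta'j-\ve(\theta'p)_x-\kappa\chi\theta p-\kappa\theta\chi'u .
\end{align*}
Fix $\theta\in C_c^\infty(\,]-3,3[\,)$ with $\theta(x)=x$ on $[-2,2]$. In the equation for $w+\theta p$ the terms containing $b$ cancel: near the interface, a change of viscosity is compensated by a dilation. Fix also a smooth $\zeta(x)\in[0,1]$, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Using the last identity for $\theta$ and for $\zeta^2$, we find that $Z=(w+\theta p,\ \zeta^2p)$ satisfies
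\[
\cL Z=-\kappa\chi Z-\big(\theta'j,\ 2\zeta\zeta'j+\kappa\chi'u\big)+G_x,\qquad G=\ve p\,\big(1-\theta',\,-2\zeta\zeta'\big).
\]
We have $|G|\le C\zeta|p|$ and $|Z|\ge\zeta^2|p|$, hence $|G|^2/|Z|\le C|p|\,1_{\{|x|\ge1\}}$. Moreover $\|Z(0)\|_{L^1}\le CV$. Lemma~\ref{lem:kato}, with \eqref{jest} and \eqref{pest}, now yields
\[
\|Z(1)\|_{L^1}\le C(V+\kappa)\qquad\text{for all }\ve\in[1/2,1].
\]
For $|x|\ge3$ we have $|w|\le|Z|$, and for $|x|\le3$ we simply use $0\le u\le1$. Thus
\[
\|u(1,1,\cdot)-u(\tfrac12,1,\cdot)\|_{L^1}\le6+\int_{1/2}^1\|Z(1)\|_{L^1}\frac{d\ve}\ve\le C(V+\kappa),
\]
which proves \eqref{unit}.
\end{proof}

\begin{remark}
This proof shows directly that $S_t^{2^{-k}\ve}\bar u$ is a Cauchy sequence; Theorem~\ref{th:main} serves only to identify the limit. By \eqref{contr} and density, $S^\ve_t\bar u\to S_t\bar u$ in $L^1(\R)$, uniformly for bounded $t$, for every integrable $\bar u$ with values in $[0,1]$. For smooth $f_l,f_r$ this is the convergence theorem of \cite{GS}, so $S_t$ is the semigroup constructed there.
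\end{remark}

\section{A counter example and concluding remarks}\label{sec:ex}

Suppose that $N$ oscillations of size $1/N$ cross the interface into a region where the characteristic speed is $1/N$. They become oscillations of size one and wavelength $N^{-2}$, filling an interval of length $1/N$. A viscosity $\ve=N^{-4}$ damps them, and this produces an error of order $1/N=\ve^{1/4}$. We now realize this at infinitely many scales with a single flux and a single datum.

\begin{theorem}\label{th:sharp}
Let $\eta(\ve)>0$ tend to zero as $\ve\to0$. There exist strictly increasing $f_l,f_r\in C^\infty([0,1])$ satisfying \textbf{\upshape f1)}, a compactly supported $\bar u:\R\to[0,1]$ of bounded variation, and a sequence $\ve_k\to0$ such that
\[
\sup_{0\le t\le1}\|S_t^{\ve_k}\bar u-S_t\bar u\|_{L^1}\ge\eta(\ve_k)\,\ve_k^{1/4}\qquad\text{for all }k .
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} For $k\ge1$ set
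\[
\alpha_k=4^{-k-1},\qquad I_k=[\alpha_k,3\alpha_k],\qquad\tau_k=2^{-k-2},\qquad t_k=1-8\tau_k .
\]
Choose increasing integers $N_k\ge16^{k^2}$ such that $\ve_k=N_k^{-4}$ satisfies $\eta(\ve_k)\le\alpha_k\tau_k/24$.

Let $f_l(\omega)=\omega$. Let $f_r$ be smooth and convex, with $f_r(0)=0$, $f_r(1)=1$ and $f_r'=1/N_k$ on $I_k$. To construct it, interpolate $f_r'$ in the gaps between the $I_k$ by rescaled copies of a fixed smooth monotone step, and adjust it on $[3\alpha_1,1]$. It is smooth at $0$ because $4^{ik}/N_k\to0$ as $k\to\infty$, for every $i$.

Define a continuous function $b$ on $[0,1]$, with $b(1)=0$, by
\[
b(t)=2\alpha_k+\alpha_k\sin\frac{2\pi N_k(t-t_k)}{\tau_k}\quad\text{on }[t_k,t_k+\tau_k],\qquad b\ \text{ affine on }[t_k+\tau_k,t_{k+1}].
\]
Then $f_r'(b(t))$ is nonincreasing, and positive for $t<1$. Also $\tv\{f_r(b)\}\le1+4\sum\alpha_k$. With $X>\max f_r''$, take
\[
\bar u(x)=\begin{cases}0&\text{if }x<-1,\\ f_r(b(-x))&\text{if }-1\le x<0,\\ 2\alpha_1(1-x/X)^+&\text{if }x\ge0 .\end{cases}
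\]

\step2 For $t<1$ and $x<0$ let $u(t,x)=\bar u(x-t)$. For $x>0$ define $u$ by characteristics, with initial value $\bar u$ and boundary value $b$. The lines $x=(t-s)f_r'(b(s))$ issuing from the boundary do not cross, since $\partial_sx\le-f_r'(b(s))<0$. Neither do those issuing from $t=0$, by the choice of $X$. So, for every $T<1$, $u$ is a Lipschitz solution on each side of the interface up to time $T$, and its flux at $x=0\pm$ is $f_r(b(t))$.

Conditions \eqref{init} and \eqref{ent} follow, since $\sigma$ is a positive multiple of the length measure on $\{x=0\}$. Both fluxes are increasing, so $\Theta^\pm(c^\pm)=|f_r(b(t))-\bar g|$ for every pair in the germ. Hence $u$ is admissible, and $u(t)=S_t\bar u$ by Theorem~\ref{th:main}.

\step3 Fix $k$ and drop the index. Let $E$ be the supremum in the statement, and
\[
\mathcal D=\ve\int_0^1\!\!\int_0^\infty1_I(u^\ve)\,(u_x^\ve)^2\,dx\,dt .
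\]
We claim that
\begin{equation}\label{diss}
\mathcal D\le2\alpha\,(E+2\ve).
\end{equation}
For $c\in I$, a stationary viscous solution is given by $U_c=c$ for $x\ge0$ and $U_c=f_r(c)+(c-f_r(c))e^{x/\ve}$ for $x<0$. It differs by at most $\ve$ in $L^1$ from the step function $U^0_c$ with values $f_r(c)$ and $c$. The integral $\int(u(t)-U^0_c)^+dx$ is constant in time, because the associated flux $(f(x,u)-f_r(c))^+$ is continuous across $x=0$.

By Lemma~\ref{lem:kato}, $\mu_c=-\cL(u^\ve-U_c)^+$ is a nonnegative measure. Its mass on $]0,1[\,\times\R$ is
\[
\int(\bar u-U_c)^+dx-\int(u^\ve(1)-U_c)^+dx\le E+2\ve .
\]
The function $\omega\mapsto\int_I(\omega-c)^+dc$ has second derivative $1_I$. So on $\{x>0\}$ the chain rule gives $\int_I\mu_c\,dc=\ve1_I(u^\ve)(u^\ve_x)^2$. This proves \eqref{diss}.

\step4 Suppose that $E<\alpha\tau/(24N)$. For $1-4\tau<t<1$, the graph of $u(t,\cdot)$ on $x>0$ contains $N$ periods of a sine wave with mean $2\alpha$, amplitude $\alpha$ and wavelength $\lambda=\tau/N^2$. On at least $N/2$ of these periods, $\int|u^\ve-u|\,dx<\alpha\lambda/12$.

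On a third of each period $u\ge5\alpha/2$, and on another third $u\le3\alpha/2$. Hence, on each of the selected periods, $u^\ve(t,\cdot)$ crosses the whole interval $[7\alpha/4,9\alpha/4]\subset I$. By the Cauchy--Schwarz inequality, each of them contributes at least $\alpha^2/(4\lambda)$ to $\int1_I(u^\ve)(u_x^\ve)^2dx$. Therefore
\[
\mathcal D\ge\ve\cdot4\tau\cdot\frac N2\cdot\frac{\alpha^2}{4\lambda}=\frac{\alpha^2}{2N}.
\]
Now \eqref{diss} gives $E\ge\alpha/(4N)-2N^{-4}\ge\alpha/(8N)$, a contradiction. Thus $E\ge\alpha\tau\ve^{1/4}/24\ge\eta(\ve)\ve^{1/4}$.
\end{proof}

\begin{remark}
The choice $\eta(\ve)=1/|\log\ve|$ gives one smooth pair of fluxes and one $BV$ datum for which no estimate $O(\ve^\gamma)$ with $\gamma>1/4$ holds on $[0,1]$.
\end{remark}

\begin{remark}
Some regularity in $x$ is needed in Theorem~\ref{th:main}. In \cite[Section 7]{GS} there is a flux of unbounded variation, satisfying i) and ii), for which \eqref{cl} may have no solution that is weakly continuous in time. We do not know whether v) can be dropped. It enters only through \eqref{div}. We also leave open the rate of convergence for curved interfaces and for fluxes that vary between the interfaces.
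\end{remark}

\end{document}
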